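\documentclass[11pt, letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{model}{Model}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\mx}{\mathbf{X}}
\newcommand{\me}{\mathbf{E}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
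\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vzero}{\mathbf{0}}
\newcommand{\vxi}{\boldsymbol{\xi}}
\newcommand{\vth}{\boldsymbol{\theta}}
\newcommand{\vths}{\vth^\star}
\newcommand{\vhth}{\widehat{\vth}}
\newcommand{\IHT}{\mathsf{IHT}}

\title{A Short Proof of the Oblivious--Adaptive Separation\\ in Variable Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Li, Tian, and Zhu recently showed that the cost of recovering a $k$-sparse signal in $\R^d$ to optimal $\ell_\infty$ error depends on when the instance is chosen. If it is fixed before the measurement matrix is drawn, $\approx k\log d$ samples and nearly-linear time are enough. If it is chosen afterwards, every algorithm needs $\gtrsim k^2$ samples. We give a short proof of this separation for all i.i.d.\ sub-Gaussian ensembles. The upper and lower bounds come from the same application of Hoeffding's inequality to a single column, and no matrix is ever inverted. The oblivious algorithm is iterative hard thresholding with its last step taken on held-out rows, and the hard instance is a spike minus a sign vector. The proof also removes a logarithmic factor from the oblivious error bound. With one further estimate, it gives the tight adaptive bound $\Theta(k^2\log\frac{ed}{k})$ conjectured by those authors.
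\end{abstract}
\thispagestyle{empty}
\newpage
\tableofcontents
\thispagestyle{empty}
\newpage

\section{Introduction}
\setcounter{page}{1}

In sparse recovery, we see a matrix $\mx\in\R^{n\times d}$ and a vector $\vy=\mx\vths+\vxi$, and must estimate the $k$-sparse signal $\vths$ despite the unknown noise $\vxi$. When the purpose is \emph{variable selection}, i.e., deciding which coordinates of $\vths$ are nonzero, the relevant error is the $\ell_\infty$ error, since an estimate that is accurate in every coordinate can be thresholded.

For $\ell_2$ error, one random matrix with $\approx k\log\frac dk$ rows works for all signals and noise vectors at once \cite{CRT06}. Chen, Li, Tian, and Zhu \cite{CLTZ26} discovered that $\ell_\infty$ error behaves differently. Error $O(\norm{\mx^\top\vxi}_\infty)$ costs $\approx k\log d$ samples when $(\vths,\vxi)$ is independent of $\mx$, but $\gtrsim k^2$ samples when it is not.

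Both sides of their proof study the inverse of a Gram submatrix in the $\ell_\infty$ norm. Their algorithm computes a warm start, identifies a support, and solves least squares on it. The last stage is analyzed through Schur complements and the Hanson--Wright inequality, and an outer search with holdout tests handles an unknown noise level. Their lower bound expands the inverse in a power series. It is natural to ask how much of this is needed.
\begin{center}
{\it Is there one elementary estimate behind both sides of the separation?}
\end{center}

We show that there is. Let $\me:=\mathbf{I}_d-\mx^\top\mx$. If a sparse vector $\vv$ is chosen without looking at column $j$ of $\mx$, then the restricted isometry property and Hoeffding's inequality give
\begin{equation}\label{eq:intro}
|[\me\vv]_j|\le\frac{\norm{\vv}_2}{8\sqrt k}\quad\text{except with probability } e^{-\Omega(n/k)}.
\end{equation}
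We use this estimate (Lemma~\ref{lem:column}) three times.

\paragraph{One vector: the oblivious upper bound.} Up to noise, a gradient step multiplies the current error by $\me$. On fresh rows, \eqref{eq:intro} therefore turns an $\ell_2$ guarantee into an $\ell_\infty$ guarantee that is $\sqrt k$ times smaller. The union bound is over $d$ events, which costs $n\approx k\log d$.

\paragraph{All sign vectors: the adaptive upper bound.} If \eqref{eq:intro} holds for every sparse sign vector, then every step contracts the $\ell_\infty$ error. The union bound is over $(\frac{ed}k)^{O(k)}$ events, which costs $n\approx k^2\log\frac{ed}k$.

\paragraph{One bad coordinate: the adaptive lower bound.} Choose signs $\vs$ that align $\approx k$ columns with column $1$. Then $L:=[\mx^\top\mx\vs]_1\gtrsim k/\sqrt n$. Any other column influences at most one sign, so \eqref{eq:intro} keeps all other coordinates of $\mx^\top\mx\vs$ bounded. Thus $\mx^\top\mx$ nearly confuses $\vs$ with the spike $L\ve_1$, and the spike can be hidden in the noise.

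\subsection{Problem statements}

We work with the problems and models of \cite{CLTZ26}. Throughout, $d\ge2$, $k\in[d]$, and $\vths\in\R^d$ is $k$-sparse, meaning that it has at most $k$ nonzero entries. The matrix $\mx$ has i.i.d.\ centered sub-Gaussian entries of variance $\frac1n$ (Model~\ref{model:subg}). An algorithm receives $k$, $\mx$, and $\vy=\mx\vths+\vxi$. The noise level is
\[\sigma:=\norm{\mx^\top\vxi}_\infty,\]
and both problems are parameterized by a constant $A>0$.

\begin{problem}[Variable selection]\label{prob:select}
Given the promise that $|\vths_j|>A\sigma$ for all $j\in\supp(\vths)$, find $\supp(\vths)$.
\end{problem}

\begin{problem}[$\ell_\infty$ sparse recovery]\label{prob:linf}
Find a $k$-sparse $\vth\in\R^d$ with $\norm{\vth-\vths}_\infty\le A\sigma$.
\end{problem}

\begin{model}[Oblivious model]\label{model:obl}
The pair $(\vths,\vxi)$ is independent of $\mx$.
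\end{model}

\begin{model}[Adaptive model]\label{model:adapt}
An adversary picks $(\vths,\vxi)$ after seeing $\mx$.
\end{model}

As in \cite{CLTZ26}, the iterative algorithms take a bound $R$ on the size of $\vths$ and a tolerance $r>0$. They incur an additive $r$ in the error and a factor $\approx\log\frac Rr$ in the runtime, and ``nearly-linear time'' is meant in this sense. We assume $r\le R$, since otherwise the zero vector is accurate enough. In the oblivious model, $R$ and $r$ are chosen along with the instance, independently of $\mx$.

\subsection{Our results}

\paragraph{Oblivious sparse recovery.} The first half of the separation is Theorem 1 of \cite{CLTZ26}, which is stated there for Gaussian matrices.

\begin{theorem}[informal, see Theorem~\ref{thm:obl}]
For every sub-Gaussian ensemble with $n=\Omega(k\log d)$, a nearly-linear time algorithm solves Problem~\ref{prob:linf} under Model~\ref{model:obl} with high probability.
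\end{theorem}

For general sub-Gaussian ensembles and failure probability $\delta$, the formal result of \cite{CLTZ26} (their Theorem 3) loses a factor $\sqrt{\log(n/\delta)}$ in the error. Ours loses at most $\sqrt{\log(1/\delta)}$, and only a constant once $\delta\gtrsim\frac1d$.

\paragraph{Adaptive sparse recovery.} The second half is Theorem 2 of \cite{CLTZ26}, formally their Theorems 4--6.

\begin{theorem}[informal, see Theorems~\ref{thm:adapt},~\ref{thm:lower}, and~\ref{thm:sharp}]
Consider any sub-Gaussian ensemble with $n=\Omega(k\log d)$, under Model~\ref{model:adapt}. If $n=\Omega(k^2\log\frac{ed}k)$, a nearly-linear time algorithm solves Problem~\ref{prob:linf} with high probability. If $n=o(k^2)$, no algorithm solves Problem~\ref{prob:select} or Problem~\ref{prob:linf} with probability above $\frac25$. The same is true whenever $n=o(k^2\log\frac{ed}k)$.
\end{theorem}

The last sentence was conjectured in \cite{CLTZ26}. We prove it in Section~\ref{ssec:sharp}, which is not needed for the separation. Apart from elementary inequalities, the only result we quote is the textbook restricted isometry property of sub-Gaussian matrices. We do not treat the partially-adaptive model that \cite{CLTZ26} also studies.

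\subsection{Related work}

\textbf{The original separation.} Besides the statements, we take several ideas from \cite{CLTZ26}. One is to warm start with iterative hard thresholding (IHT) \cite{BD09}. Another is to prove the lower bound by using $\mx\vv$ as noise, for a sparse $\vv$ with $\norm{\vv}_\infty\gg\norm{\mx^\top\mx\vv}_\infty$, with the gain $k/\sqrt n$ coming from an absolute row sum of $\mx^\top\mx$. Our contribution there is an explicit $\vv$ that can be checked directly.\footnote{This avoids a delicate step. The power series in \cite[Section 4.3]{CLTZ26} has a remainder that must be controlled in the $\ell_\infty\to\ell_\infty$ norm, and a spectral norm bound alone does not do so.} Our adaptive upper bound is essentially their $\ell_\infty$-RIP argument, derived from Lemma~\ref{lem:column}.

\textbf{Debiasing and sample splitting.} A gradient step from a preliminary estimate is known in statistics as debiasing, and taking it on fresh samples is not new. Javanmard and Montanari \cite{JM18} discuss this variant alongside a leave-one-column-out analysis of the debiased Lasso. Closest to our algorithm is that of Ndaoud and Tsybakov \cite{NT20}, who select variables by running Square-Root SLOPE on one subsample, then debiasing and thresholding on the other. For the Lasso itself, $\ell_\infty$ bounds are known under incoherence \cite{Lou08} and for Gaussian designs \cite{BZ22}. These works assume stochastic noise and measure error by the scale of its distribution. Problem~\ref{prob:linf} allows any $\vxi$ and compares against the realized value of $\norm{\mx^\top\vxi}_\infty$. Lemma~\ref{lem:noise} is what makes sample splitting work for this benchmark.

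\textbf{Aligned columns.} Aligning many columns with one other column is a familiar way to defeat a particular decoder. See \cite{Rau08} for thresholding and greedy methods, and \cite[Proposition 8.1]{LLS26} for a threshold of order $k^2\log d$ for a specific network that computes in superposition. To defeat every decoder, we also show that the alignment is invisible to all remaining columns.

\section{Preliminaries}

This section collects standard facts about sub-Gaussian matrices and IHT.

\subsection{Notation}

\textbf{Vectors and matrices.} The columns of $\mx$ are $\vx_1,\dots,\vx_d$, and $\me:=\mathbf{I}_d-\mx^\top\mx$. The standard basis vectors are $\ve_j$. We write $\vv_U$ for $\vv$ with its entries outside $U$ set to zero, and $\me_{U\times U}$ for a principal submatrix. The map $H_k$ zeroes out all but the $k$ entries of largest magnitude. Ties always go to the smaller index.

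\textbf{Sub-Gaussian distributions.} All results concern the following ensemble.

\begin{model}\label{model:subg}
The entries of $\sqrt n\,\mx$ are i.i.d.\ copies of a random variable $Y$ with mean $0$, variance $1$, and $\E e^{\lambda Y}\le e^{K\lambda^2/2}$ for all $\lambda\in\R$, where $K\ge1$ is a constant.
\end{model}

We let $C$ denote a sufficiently large constant, which may change between statements. It depends only on $K$, as do the constants in $O(\cdot)$ and $\Omega(\cdot)$. We fix $p:=\frac1{256K^2}$.

\begin{fact}\label{fact:tails}
For fixed $\vu\in\R^n$, $j\in[d]$, and $t\ge0$,
\[
\Pr\left[|\ip{\vx_j}{\vu}|>\frac{t\norm{\vu}_2}{\sqrt n}\right]\le2e^{-t^2/(2K)},\qquad
\Pr\left[\ip{\vx_j}{\vu}\ge\frac{p\norm{\vu}_2}{\sqrt n}\right]\ge p.
\]
\end{fact}
\begin{proof}
The first bound is Hoeffding's inequality. For the second, assume $\norm{\vu}_2=1$ and let $Z=\sqrt n\ip{\vx_j}{\vu}$, which has mean $0$ and variance $1$. Integrating the first bound gives $\E Z^4\le16K^2$. By H\"older's inequality, the positive part has $\E Z_+=\frac12\E|Z|\ge\frac1{8K}$. The Paley--Zygmund inequality for $Z_+$ now gives $\Pr[Z\ge\frac1{16K}]\ge p$.
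\end{proof}

We use the Chernoff bound in the following form: among $N$ independent events of probability at least $\rho$, at least $\frac{\rho N}2$ occur, except with probability $e^{-\rho N/8}$.

\subsection{Sparse recovery preliminaries}

\textbf{Restricted isometry.} We quote the following result.

\begin{proposition}[Theorem 9.2, \cite{FR13}]\label{prop:rip}
Let $\epsilon,\delta\in(0,1)$, $s\in[d]$, and $n\ge C\epsilon^{-2}(s\log\frac{ed}s+\log\frac2\delta)$. With probability $\ge1-\delta$, every $U\subseteq[d]$ with $|U|\le s$ has $\norm{\me_{U\times U}}_{\mathrm{op}}\le\epsilon$.
\end{proposition}

\begin{definition}
We call $\mx$ \emph{regular} if $\norm{\me_{U\times U}}_{\mathrm{op}}\le\frac14$ whenever $|U|\le3k$, and $|\me_{jj}|\le\frac1{16\sqrt k}$ for all $j$.
\end{definition}

A regular $\mx$ has $\frac34\norm{\vv}_2^2\le\norm{\mx\vv}_2^2\le\frac54\norm{\vv}_2^2$ for all $3k$-sparse $\vv$. Proposition~\ref{prop:rip} with $s=\min(3k,d)$ and with $s=1$ shows that, for $\delta\in(0,\frac12)$,
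\begin{equation}\label{eq:regular}
n\ge Ck\log\tfrac d\delta\quad\implies\quad\Pr[\mx\text{ is regular}]\ge1-\delta.
\end{equation}

\textbf{Iterative hard thresholding.} Each step of Algorithm~\ref{alg:iht} takes $O(nd)$ time. We include the usual analysis of one step (cf.\ \cite[Chapter 6]{FR13} and \cite[Section 4.2]{CLTZ26}).

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\IHT(\mx,\vy,k,R,r)$}\label{alg:iht}
$\vth\gets\vzero$\;
\For{$t=1,\dots,\lceil\log_2\frac Rr\rceil$}{
$\vth\gets H_k(\vth+\mx^\top(\vy-\mx\vth))$\;
}
\Return{$\vth$}
\end{algorithm}

\begin{lemma}\label{lem:step}
Let $\vth$ be $k$-sparse, $\vh:=\vth-\vths$, and $\vth^+:=H_k(\vth+\mx^\top(\vy-\mx\vth))$. Then
\begin{align}
\norm{\vth^+-\vths}_\infty&\le2\norm{\me\vh}_\infty+2\sigma,\label{eq:stepinf}\\
\norm{\vth^+-\vths}_2&\le\tfrac12\norm{\vh}_2+3\sqrt k\,\sigma\quad\text{if $\mx$ is regular.}\label{eq:steptwo}
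\end{align}
\end{lemma}
\begin{proof}
We have $\vth^+=H_k(\vz)$ for $\vz=\vths+\me\vh+\mx^\top\vxi$. Let $U=\supp(\vth^+)\cup\supp(\vths)$. In either norm, $\vth^+$ is a closest $k$-sparse vector to $\vz_U$, so
\[
\norm{\vth^+-\vths}\le\norm{\vth^+-\vz_U}+\norm{\vz_U-\vths}\le2\norm{\vz_U-\vths}=2\norm{[\me\vh+\mx^\top\vxi]_U}.
\]
This gives \eqref{eq:stepinf}. It also gives \eqref{eq:steptwo}, because $|U|\le2k$ and $|U\cup\supp(\vh)|\le3k$.
\end{proof}

\section{Oblivious \texorpdfstring{$\ell_\infty$}{L-inf} Sparse Recovery}

In this section we solve Problem~\ref{prob:linf} under Model~\ref{model:obl}. By conditioning, we treat $(\vths,\vxi,R,r)$ as fixed.

Split $[n]$ into sets $I_1$ and $I_2$ of sizes $\lfloor\frac n2\rfloor$ and $\lceil\frac n2\rceil$. Let $(\mx^{(i)},\vy^{(i)},\vxi^{(i)})$ consist of the rows of $(\mx,\vy,\vxi)$ in $I_i$, multiplied by $\sqrt{n/|I_i|}\le\sqrt3$. The two matrices are independent, and each follows Model~\ref{model:subg}. Algorithm~\ref{alg:heldout} has two phases.
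\begin{enumerate}
\item It runs IHT on the first half, which gives an estimate that is accurate in $\ell_2$.
\item It takes one more step on the second half, which makes the estimate accurate in $\ell_\infty$.
\end{enumerate}
Line~\ref{line:tiny} only concerns failure probabilities exponentially small in $d$, where there are enough samples for the adaptive guarantee to apply.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\mathsf{HeldOutIHT}(\mx,\vy,k,R,r,\delta)$}\label{alg:heldout}
\lIf{$\delta<4e^{-pd}$}{\Return{$\IHT(\mx,\vy,k,R,r)$}\label{line:tiny}}
$\vhth\gets\IHT(\mx^{(1)},\vy^{(1)},k,R,r)$\;
\Return{$H_k(\vhth+\mx^{(2)\top}(\vy^{(2)}-\mx^{(2)}\vhth))$}
\end{algorithm}

\subsection{Helper lemmas}

We begin with the formal version of \eqref{eq:intro}.

\begin{lemma}\label{lem:column}
Let $j\in[d]$, and let $\vv$ be a $2k$-sparse vector that is fixed, or is a function of the columns other than $\vx_j$. Then
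\[
\Pr\left[\mx\text{ is regular and }|[\me\vv]_j|>\frac{\norm{\vv}_2}{8\sqrt k}\right]\le2e^{-\Omega(n/k)}.
\]
\end{lemma}
\begin{proof}
Write $[\me\vv]_j=\me_{jj}\vv_j-\ip{\vx_j}{\vu}$, where $\vu:=\sum_{i\ne j}\vv_i\vx_i$ is independent of $\vx_j$. If $\mx$ is regular, then $|\me_{jj}\vv_j|\le\norm{\vv}_2/(16\sqrt k)$ and $\norm{\vu}_2\le2\norm{\vv}_2$. The event therefore implies $|\ip{\vx_j}{\vu}|>\norm{\vu}_2/(32\sqrt k)$. Apply Fact~\ref{fact:tails} conditionally on $\vu$.
\end{proof}

Next we compare $\sigma$ with the noise levels $\sigma_i:=\norm{\mx^{(i)\top}\vxi^{(i)}}_\infty$ of the two halves. The point is that the worst coordinate for one half is a typical coordinate for the other, so no union bound is needed.

\begin{lemma}\label{lem:noise}
Let $\vxi$ be fixed.
\begin{enumerate}
\item[(a)] With probability $\ge1-\frac2{pd}$, we have $\sigma_1+\sigma_2\le15\sigma$.
\item[(b)] If $4e^{-pd}\le\delta<\frac12$, then with probability $\ge1-\frac\delta2$, we have $\sigma_1+\sigma_2=O(\sigma\sqrt{\log(1/\delta)})$.
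\end{enumerate}
\end{lemma}
\begin{proof}
Let $\va=\mx^\top\vxi_{I_1}$ and $\vb=\mx^\top\vxi_{I_2}$. These vectors are independent, each has i.i.d.\ coordinates, and $\sigma=\norm{\va+\vb}_\infty$. Let $J$ maximize $|\va_J|$. Then $\norm{\va}_\infty\le\sigma+|\vb_J|$ and $\norm{\vb}_\infty\le\sigma+\norm{\va}_\infty$, so
\[
\sigma_1+\sigma_2\le3(\norm{\va}_\infty+\norm{\vb}_\infty)\le9\sigma+6|\vb_J|.
\]
It remains to bound $|\vb_J|$, where $J$ is independent of $\vb$.

For (a), let $N=\{j:\va_j\ge0\}$. Every $j\in N$ has $\vb_j\le\sigma$. Thus $\vb_J>\sigma$ requires that $J\notin N$ and that $\vb_J$ be the strict maximum of $\vb$ on $N\cup\{J\}$. Given $\va$, this has probability at most $\frac1{|N|+1}$ by symmetry. By Fact~\ref{fact:tails}, $|N|$ is binomial with $d$ trials and some success probability $\rho\ge p$. Hence
\[
\Pr[\vb_J>\sigma]\le\E\,\frac1{|N|+1}=\frac{1-(1-\rho)^{d+1}}{\rho(d+1)}\le\frac1{pd}.
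\]
Replacing $\vxi$ by $-\vxi$ bounds the other tail.

For (b), let $\tau=\norm{\vxi}_2/\sqrt n$. The first bound in Fact~\ref{fact:tails} gives $|\vb_J|\le\tau\sqrt{2K\log(8/\delta)}$ except with probability $\frac\delta4$. The second, applied to the $d$ independent columns, gives $\sigma\ge p\tau$ except with probability $e^{-pd}\le\frac\delta4$.
\end{proof}

\subsection{Held-out estimation}

We can now analyze Algorithm~\ref{alg:heldout}.

\begin{theorem}[Oblivious $\ell_\infty$ sparse recovery]\label{thm:obl}
Let $\delta\in(0,\frac12)$, $n\ge Ck\log\frac d\delta$, $R\ge\norm{\vths}_2$, and $r\in(0,R]$. Under Models~\ref{model:obl} and~\ref{model:subg}, Algorithm~\ref{alg:heldout} runs in time $O(nd\log\frac{2R}r)$ and returns a $k$-sparse $\vth$ such that
\begin{enumerate}
\item[(a)] $\norm{\vth-\vths}_\infty\le r+30\sigma$ with probability $\ge1-\delta-O(\frac1d)$, and
\item[(b)] $\norm{\vth-\vths}_\infty\le r+O(\sigma\sqrt{\log(1/\delta)})$ with probability $\ge1-\delta$.
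\end{enumerate}
\end{theorem}
\begin{proof}
The runtime and sparsity are immediate. Suppose first that $\delta\ge4e^{-pd}$. The vector $\vh:=\vhth-\vths$ is $2k$-sparse and independent of $\mx^{(2)}$. Apply \eqref{eq:regular} to both halves, and Lemma~\ref{lem:column} to the $d$ columns of $\mx^{(2)}$, conditionally on $\mx^{(1)}$. With probability $\ge1-\frac\delta2$, both halves are regular and
\[
\norm{(\mathbf{I}_d-\mx^{(2)\top}\mx^{(2)})\vh}_\infty\le\frac{\norm{\vh}_2}{8\sqrt k}.
\]
Iterating \eqref{eq:steptwo} on the first half gives $\norm{\vh}_2\le r+6\sqrt k\,\sigma_1$. Then \eqref{eq:stepinf} on the second half gives
\[
\norm{\vth-\vths}_\infty\le\frac{r+6\sqrt k\,\sigma_1}{4\sqrt k}+2\sigma_2\le r+2(\sigma_1+\sigma_2),
\]
and Lemma~\ref{lem:noise} yields both claims.

If $\delta<4e^{-pd}$, then $3\log\frac1\delta\ge\log\frac4\delta>pd\ge pk\log\frac{ed}k$. So $n$ meets the hypothesis of Theorem~\ref{thm:adapt} below, whose proof does not use the present theorem, and both claims follow from it.
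\end{proof}

Part (b) gives error $O(r)$ whenever $r\ge\sigma\sqrt{\log(n/\delta)}$, which is Theorem 3 of \cite{CLTZ26}. Since $r$ may be arbitrarily small, it also replaces the reduction in their Section 3.4, without the extra factor $\log\frac Rr$ in the sample size.

Part (a) solves Problem~\ref{prob:linf} for any $r\le\tau=\norm{\vxi}_2/\sqrt n$, since $\sigma\ge p\tau$ except with probability $e^{-pd}$.\footnote{If runtime is ignored, the output of IHT can be replaced by a limit point of its iterates. The proofs of Theorems~\ref{thm:obl} and~\ref{thm:adapt} then give $r=0$, with no need for $R$.} For Gaussian entries, $\sigma\ge\tau\sqrt{\log d}$ except with probability $\exp(-\Omega(d^{1/3}))$. Using this in the proof of Lemma~\ref{lem:noise}(b) gives error $r+O(\sigma)$ for any $\delta=d^{-O(1)}$.

\section{Adaptive \texorpdfstring{$\ell_\infty$}{L-inf} Sparse Recovery}

We now turn to Model~\ref{model:adapt}. Section~\ref{ssec:upper} proves the upper bound, and Section~\ref{ssec:lower} proves the $\Omega(k^2)$ lower bound, completing the separation. Section~\ref{ssec:sharp} closes the remaining logarithmic gap.

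\subsection{IHT in the \texorpdfstring{$\ell_\infty$}{L-inf} norm}\label{ssec:upper}

With more samples, Lemma~\ref{lem:column} holds for all sparse sign vectors simultaneously.

\begin{theorem}[Adaptive $\ell_\infty$ sparse recovery]\label{thm:adapt}
Let $\delta\in(0,\frac12)$ and $n\ge Ck(k\log\frac{ed}k+\log\frac1\delta)$. Under Model~\ref{model:subg}, the following holds with probability $\ge1-\delta$. For all $k$-sparse $\vths$, all $\vxi$, all $R\ge\norm{\vths}_\infty$, and all $r\in(0,R]$, Algorithm~\ref{alg:iht} returns in time $O(nd\log\frac{2R}r)$ a $k$-sparse $\vth$ with\footnote{Theorem 4 of \cite{CLTZ26} displays the bound $r+2\sigma$. The constant is immaterial for Problem~\ref{prob:linf}. By \eqref{eq:linfrip}, one further gradient step without thresholding attains $r+2\sigma$.}
\[\norm{\vth-\vths}_\infty\le r+4\sigma.\]
\end{theorem}
\begin{proof}
At most $(\frac{2ed}k)^{2k}$ vectors $\vv\in\{0,\pm1\}^d$ are $2k$-sparse, and $\log d\le k\log\frac{ed}k$. By \eqref{eq:regular}, Lemma~\ref{lem:column}, and a union bound over $(\vv,j)$, with probability $\ge1-\delta$ all of them satisfy $\norm{\me\vv}_\infty\le\frac14$. Their convex hull contains every $2k$-sparse vector in $[-1,1]^d$, so
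\begin{equation}\label{eq:linfrip}
\norm{\me\vh}_\infty\le\tfrac14\norm{\vh}_\infty\quad\text{for all $2k$-sparse }\vh.
\end{equation}
By \eqref{eq:stepinf}, each step takes an $\ell_\infty$ error of $\Delta$ to at most $\frac\Delta2+2\sigma$. Iterating proves the claim.
\end{proof}

\subsection{Lower bound}\label{ssec:lower}

We construct a sparse $\vv$ that has one large entry, although $\mx^\top\mx\vv$ has none. Let $k\ge12$ and $m:=\lfloor\frac k4\rfloor$. Fix disjoint nonempty \emph{blocks} $B_1,\dots,B_m\subseteq\{4,\dots,d\}$. Singletons suffice in this section, and larger blocks are used only in Section~\ref{ssec:sharp}.

Fix $i\in\{1,2,3\}$. In each block, take the index $j$ that maximizes $|\ip{\vx_i}{\vx_j}|$, and let $\vs_j\in\{\pm1\}$ be the sign of $\ip{\vx_i}{\vx_j}$, with zero counted as positive. Set all other entries of $\vs\in\R^d$ to zero, and define
\begin{equation}\label{eq:v}
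L_i:=\ip{\vx_i}{\mx\vs}=\sum_{\ell\in[m]}\max_{j\in B_\ell}|\ip{\vx_i}{\vx_j}|,\qquad\vv^{(i)}:=L_i\ve_i-\vs.
\end{equation}

\begin{lemma}\label{lem:hide}
If $\delta\in(0,\frac12)$ and $n\ge Ck\log\frac d\delta$, then $\norm{\mx^\top\mx\vv^{(i)}}_\infty\le2$ with probability $\ge1-\delta$.
\end{lemma}
\begin{proof}
For $j\ne i$, let $\vs^{(j)}$ be $\vs$ with the block containing $j$, if there is one, set to zero. This vector does not depend on $\vx_j$, and its $j^{\text{th}}$ entry is zero. By \eqref{eq:regular} and at most $2d$ uses of Lemma~\ref{lem:column}, with probability $\ge1-\delta$ the matrix $\mx$ is regular,
\[
\norm{\me\ve_i}_\infty\le\frac1{8\sqrt k},\qquad\text{and}\qquad|\ip{\vx_j}{\mx\vs^{(j)}}|=|[\me\vs^{(j)}]_j|\le\frac18\quad\text{for all }j\ne i.
\]
On this event, we bound the two terms of
\[\mx^\top\mx\vv^{(i)}=(L_i\ve_i-\mx^\top\mx\vs)-L_i\me\ve_i.\]
Coordinate $i$ of the first term is zero by the definition of $L_i$. Any other coordinate has magnitude $|\ip{\vx_j}{\mx\vs}|\le\frac18+\frac54$, because $\mx\vs$ and $\mx\vs^{(j)}$ differ by at most one signed column, and columns have squared norm at most $\frac54$. Finally, $L_i\le\norm{\vx_i}_2\norm{\mx\vs}_2\le\frac54\sqrt k$, so the second term has $\ell_\infty$ norm at most $\frac5{32}$.
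\end{proof}

\begin{theorem}[Lower bound for adaptive recovery and selection]\label{thm:lower}
For every $A>0$ there is $c=c(A,K)>0$ such that the following holds when $Ck\log d\le n\le ck^2$. Under Models~\ref{model:adapt} and~\ref{model:subg}, every (possibly randomized) algorithm for Problem~\ref{prob:select} or Problem~\ref{prob:linf} succeeds with probability at most $\frac25$ against some adversary.
\end{theorem}
\begin{proof}
For small $c$, the hypothesis forces $k$ to exceed any given constant. We first show that
\begin{equation}\label{eq:tall}
\Pr[L_i>4A]\ge0.99\quad\text{for each }i\in\{1,2,3\}.
\end{equation}
By \eqref{eq:regular}, $\norm{\vx_i}_2\ge\frac12$ with probability $\ge0.999$. Condition on such an $\vx_i$. The $m$ summands in \eqref{eq:v} are now independent, and by Fact~\ref{fact:tails} each is at least $\frac p{2\sqrt n}$ with probability $\ge p$. The Chernoff bound gives $L_i\ge\frac{p^2m}{4\sqrt n}\ge\frac{p^2}{32\sqrt c}$ except with probability $e^{-pm/8}$. This proves \eqref{eq:tall} for small $c$.

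By \eqref{eq:tall} and Lemma~\ref{lem:hide}, with probability $\ge0.94$ all three indices $i$ have $L_i>4A$ and $\norm{\mx^\top\mx\vv^{(i)}}_\infty\le2$. On this event, let $W\subseteq\{4,\dots,d\}$ be the union of the supports of the three sign vectors, so $|W|\le3m<k$. Let $\bar{\vth}$ equal $4A+1$ on $W$ and zero elsewhere. Adversary $i$ plays the signal and noise
\[
\vth^{[i]}:=\bar{\vth}+\vv^{(i)},\qquad\vxi^{[i]}:=-\mx\vv^{(i)}.
\]
Off the event, it plays $(\ve_1,\vzero)$. The signal $\vth^{[i]}$ has support $W\cup\{i\}$ and nonzero entries at least $4A$, while the noise level is at most $2$. So it is a valid instance of both problems.

All three instances produce the same observation $\vy=\mx\bar{\vth}$. However, no output is correct for two of them: their supports differ, and $\norm{\vth^{[i]}-\vth^{[i']}}_\infty\ge L_i>4A$ for $i\ne i'$, while Problem~\ref{prob:linf} allows error at most $2A$. Hence the success probability against one of the three adversaries is at most $\frac13+0.06<\frac25$.
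\end{proof}

Any fixed positive constant in the hypothesis $n=\Omega(k\log d)$ will do, since we may apply the theorem with a constant fraction of $k$ in place of $k$.

\begin{remark}[Side information]
Solving Problem~\ref{prob:select} by thresholding uses knowledge of $\sigma$ or of $|\supp(\vths)|$. The lower bound holds even if both are revealed. The three supports already have equal size. For regular $\mx$ we have $\mx^\top\mx\vv^{(i)}\ne\vzero$, so we can scale each $\vv^{(i)}$ up until $\sigma=2$ exactly, and enlarge $\bar{\vth}$ accordingly.
\end{remark}

\subsection{The logarithmic factor}\label{ssec:sharp}

Larger blocks make the spike taller, and Lemma~\ref{lem:hide} does not depend on their size. To measure the gain we bound a tail probability from below by splitting a sum into groups, a classical device (see \cite{MS90}).

\begin{theorem}[Tight adaptive lower bound]\label{thm:sharp}
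Theorem~\ref{thm:lower} holds in the range $Ck\log d\le n\le ck^2\log\frac{ed}k$.
\end{theorem}
\begin{proof}
Since $\log\frac{ed}k\le3\log d$, small $c$ again forces $k$ and $n$ to be large. It suffices to prove \eqref{eq:tall}, as the rest of the argument did not use the upper bound on $n$. Take blocks of size $w:=\lfloor\frac{d-3}m\rfloor\ge\frac dk$, and let $q:=1+\lfloor\log_{1/p}w\rfloor$. Then $p^q\ge\frac pw$, $q=\Omega(\log\frac{ed}k)$, and $q\le n$. Partition $[n]$ into $q$ groups, each of size at most $\frac{2n}q$.

Write $\vu=\vx_i$. Fact~\ref{fact:tails} for the individual entries of $\vu$ and the Chernoff bound give $\norm{\vu}_1\ge\frac12p^2\sqrt n$, except with probability $e^{-pn/8}$. Condition on such a $\vu$, and let $j\ne i$. As $G$ ranges over the groups, the events $\ip{\vx_j}{\vu_G}\ge p\norm{\vu_G}_2/\sqrt n$ are independent, and each has probability $\ge p$. With probability $\ge\frac pw$ they all occur, and then Cauchy--Schwarz gives
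\[
\ip{\vx_j}{\vu}\ge\frac p{\sqrt n}\sum_G\norm{\vu_G}_2\ge\frac p{\sqrt n}\sqrt{\frac q{2n}}\,\norm{\vu}_1\ge\frac{p^3}3\sqrt{\frac qn}.
\]
Each block independently contains such a $j$ with probability at least $1-(1-\frac pw)^w\ge\frac p2$. By the Chernoff bound, except with probability $e^{-pm/16}$,
\[
L_i\ge\frac{p^4m}{12}\sqrt{\frac qn}=\Omega\left(\sqrt{\frac{k^2\log(ed/k)}n}\right)=\Omega\left(\frac1{\sqrt c}\right).
\]
This exceeds $4A$ for small $c$.
\end{proof}

\end{document}
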